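\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\rmd}{{\rm d}}

\begin{document}

\title{Balanced random networks with inhibition:\\ the exact boundary of the fixed-point phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network of rate neurons with independent Gaussian couplings, in which strong recurrent inhibition balances a strong external drive. Kadmon and Sompolinsky, and Harish and Hansel, predicted that the network settles to a heterogeneous fixed point until an explicit parameter $\Lambda$ reaches $1$. We prove this prediction for Lipschitz transfer functions with log-concave derivative, a class that contains the threshold-linear function and the usual sigmoids. We show first that the mean-field dynamics converges if and only if $\Lambda\le1$, and that the transition is continuous. We show next that, for $\Lambda<1$, the finite network converges exponentially fast to a stable equilibrium with high probability. For threshold-linear neurons this establishes the critical gain $g=\sqrt2$.
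\end{abstract}

\section{Introduction}

\subsection{Biological background}

A cortical neuron receives many synaptic inputs, and their excitatory and inhibitory parts are each much larger than its firing threshold. In the balanced state \cite{vVS}, inhibition adjusts itself so that these parts cancel on average. The mean firing rate is then fixed by the cancellation, and individual neurons are driven by the residual disorder of the connections. Depending on the strength of this disorder, the firing rates either freeze at neuron-dependent values or keep fluctuating. We determine where the first regime ends.

\subsection{Our model}

The currents $x_1,\dots,x_N$ of $N$ neurons evolve according to
\begin{equation}\label{eq:model}
\dot x_i=-x_i+\sum_{j=1}^N\Big(J_{ij}-\frac bN\Big)\phi(x_j)+b\nu+\sigma\theta_i .
\end{equation}
Here $\phi\ge0$ is the transfer function, the $J_{ij}$ are independent $\mathcal N(0,g^2/N)$ variables, and the $\theta_i$ are frozen standard Gaussian inputs. The parameter $b$ measures both the mean inhibition and the drive, and the balanced regime is $b\gg1$. For $\sigma=0$ this is the inhibitory network of \cite[Section V]{KS}, where $b$ is of the order of the square root of the number of synapses per neuron.

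\subsection{Existing results}

\subsubsection{The mean-field prediction}

The transition to chaos in random networks was discovered in \cite{SCS} for an odd transfer function and no input, where the relevant equilibrium is $0$. The balanced case was analyzed in \cite{KS,HH}; see also \cite{MO}. Here the equilibrium depends on $J$, and its coordinates are predicted to follow the law of a Gaussian variable $Y$ with self-consistent mean and variance. A linear response computation leads to the parameter
\[
\Lambda=g^2\,\E\,\phi'(Y)^2 .
\]
The prediction is that the network relaxes to a fixed point for $\Lambda<1$ and fails to do so for $\Lambda>1$. For $\phi(x)=x_+$ and $\sigma=0$ the threshold is $g=\sqrt2$. The computation is not rigorous, and it is local: it does not exclude a fluctuating state that coexists with the fixed point and attracts the trajectory.

\subsubsection{Rigorous results}

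Mean-field limits for Gaussian couplings are known on bounded time intervals \cite{BG,MS,FTC,CT}. As for large times, the diagonal stability criterion of \cite{FT} gives convergence when $\sqrt2\,g\sup\phi'<1$. For threshold-linear neurons this means $g<1/\sqrt2$, half the predicted range. A similar gap is discussed for random Lotka--Volterra systems in \cite{LV}. We know of no proof of the predicted threshold, either for \eqref{eq:model} or for its mean-field limit.

\subsection{The effect of inhibition: a comparison principle}

Balance forces the mean current to move when the variance of the currents moves. Our main observation is that, when $\phi'$ is log-concave, the combined effect has a sign: at fixed covariance of two currents, increasing either variance decreases the correlation of the two rates (Lemma~\ref{lem:mono}). An upper bound on the variance therefore gives a lower bound on the two-time covariance, and the two bounds meet when $\Lambda\le1$.

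Passing to upper and lower limits in convolution equations with an order-reversing term is the method used in \cite{DLP} for Hawkes processes with inhibition. Convexity of the covariance map and Gaussian conditioning are used as in \cite{Bol,BM}. The idea of conditioning on finitely many iterates in order to study a whole neighborhood of the last one appears in \cite{Cel}. We handle finite-rank perturbations of a non-symmetric matrix through norms of powers, as in \cite{Tao}.

\subsection{Organization of the paper}

Section~\ref{sec:model} contains the assumptions and the mean-field limit. The main results are stated in Section~\ref{sec:long} and applied to examples in Section~\ref{sec:ex}. The proofs occupy Section~\ref{sec:pfMF} (large population), Section~\ref{sec:pflong} (mean-field dynamics) and Section~\ref{sec:pfN} (finite network).

\section{Assumptions and large population behavior}\label{sec:model}

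\subsection{Model and assumptions}

We view $\mathbb R^N$ as the $L^2$ space of the uniform probability on $\{1,\dots,N\}$. Thus $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$, $\|u\|^2=\langle u,u\rangle$ and $\langle u\rangle=\langle u,\one\rangle$. Matrix norms are operator norms, and $W_2$ is the quadratic Wasserstein distance. We write w.h.p.\ for ``with probability tending to $1$ as $N\to\infty$''. Limits in $N$ are in probability.

\begin{assumption}[Transfer function]\label{ass:phi}
We have $\phi(x)=\int_{-\infty}^x\phi'(y)\,\rmd y<\infty$, where $\phi'$ is nonnegative, log-concave and bounded by $L$. Moreover $0<\nu<\sup\phi$.
\end{assumption}

In particular $\phi$ is nondecreasing, Lipschitz and not affine, and $\phi'$ has at most two discontinuities.

\begin{example}
The assumption covers $x_+$, $\min(x_+,1)$, $\tanh(x_+)$, $\log(1+e^x)$, the logistic function and the Gaussian distribution function.
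\end{example}

\begin{assumption}[Disorder and initial condition]\label{ass:init}
We have $g>0$, $\sigma\ge0$ and $x(0)=m_0\one+\sqrt{q_0}\,\zeta$, with $m_0\in\mathbb R$ and $q_0>0$. The vectors $\zeta,\theta$ are standard Gaussian, and $\zeta,\theta,J$ are independent.
\end{assumption}

Both assumptions are in force throughout.

\subsection{The mean-field limit}

For large $b$, the mean current takes whatever value makes the mean rate equal to $\nu$. This leads to the following nonlinearity.

\begin{lemma}\label{lem:R}
On any probability space and for any $\xi\in L^2$, the equation $\E\phi(m+\xi)=\nu$ has a solution $m\in\mathbb R$. The variable $\R(\xi):=\phi(m+\xi)$ does not depend on the solution chosen, and $\|\R(\xi)-\R(\xi')\|\le L\|\xi-\xi'\|$. If $\xi\sim\mathcal N(0,q)$ with $q>0$, the solution $m(q)$ is unique and smooth in $q$.
\end{lemma}

Take a probability space generated by independent standard Gaussian variables $Z,\Theta,Z_1,Z_2,\dots$, and let $\mathcal H$ be their closed linear span. Let $U:L^2\to\mathcal H$ be the linear isometry that sends a fixed orthonormal basis of $L^2$ to $(Z_k)_{k\ge1}$. Its range is orthogonal to $Z$ and $\Theta$. By Lemma~\ref{lem:R}, the equation
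\begin{equation}\label{eq:MF}
\dot X_t=-X_t+gU\R(X_t)+\sigma\Theta,\qquad X_0=\sqrt{q_0}\,Z,
\end{equation}
has a unique global solution in $\mathcal H$. Set $q_t=\E X_t^2\ge q_0e^{-2t}$. The forcing $\dot X+X$ is a centered Gaussian process, independent of $X_0$, with covariance $\sigma^2+g^2\E[\R(X_t)\R(X_s)]$. Hence \eqref{eq:MF} is the dynamical mean-field equation of \cite{KS,HH} in the balanced limit, with no stationarity assumed.

\begin{proposition}\label{prop:MF}
Suppose that $b=b_N\to\infty$, at any rate. For all $t_1,\dots,t_p>0$, the empirical law of $(x_i(t_1),\dots,x_i(t_p))_{i\le N}$ converges in $W_2$ to the law of $(m(q_{t_j})+X_{t_j})_{j\le p}$.
\end{proposition}

Lemma~\ref{lem:R} and Proposition~\ref{prop:MF} are proven in Section~\ref{sec:pfMF}.

\section{Long time dynamics}\label{sec:long}

\subsection{Hypotheses}

The variance of an equilibrium of \eqref{eq:MF} is a fixed point of
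\[
\Gamma(q):=\sigma^2+g^2\,\E\,\R(\sqrt q\,Z)^2 .
\]

\begin{lemma}\label{lem:Gamma}
The function $\Gamma$ is continuous, $\Gamma(0)>0$, and $\Gamma(q)=o(q)$ as $q\to\infty$. Hence it has a smallest fixed point $q^*>0$.
\end{lemma}

\begin{proof}
Continuity follows from Lemma~\ref{lem:R}, and $\Gamma(0)=\sigma^2+g^2\nu^2$. The variable $\R(\sqrt qZ)/\sqrt q$ is a nonnegative $L$-Lipschitz function of $Z$ with mean $\nu/\sqrt q$. As $q\to\infty$ it is bounded in $L^4$ and tends to $0$ in $L^1$, hence in $L^2$.
\end{proof}

Set $m^*=m(q^*)$, $Y=m^*+\sqrt{q^*}Z$ and
\[
\Lambda:=g^2\,\E\,\phi'(Y)^2,\qquad \omega:=g^2\big(\operatorname{Var}\phi(Y)-q^*(\E\phi'(Y))^2\big).
\]
We shall see that $\omega>0$.

\begin{assumption}\label{ass:q0}
We have $\Gamma(q)<q$ for all $q\in(q^*,q_0]$.
\end{assumption}

This holds whenever $q_0\le q^*$. It holds for every $q_0$ when $\Gamma$ has only one fixed point, as in the examples of Section~\ref{sec:ex}.

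\subsection{The mean-field dynamics}

\begin{theorem}\label{th:MF}
Under Assumption~\ref{ass:q0}, $X_t$ converges in $L^2$ as $t\to\infty$ if and only if $\Lambda\le1$. In that case the limit $X_\infty$ is an equilibrium of \eqref{eq:MF} with law $\mathcal N(0,q^*)$. In all cases,
\begin{equation}\label{eq:amp}
\limsup_{t,s\to\infty}\E(X_t-X_s)^2\le\frac{2(q^*)^2}{\omega}\,(\Lambda-1)_+ .
\end{equation}
\end{theorem}

By \eqref{eq:amp}, the amplitude of the fluctuations vanishes as $\Lambda$ decreases to $1$. The proof is given in Section~\ref{sec:pflong}.

\subsection{The finite network}

Below the threshold, the limit $t\to\infty$ can be taken at fixed $N$.

\begin{theorem}\label{th:N}
Suppose that Assumption~\ref{ass:q0} holds.
\begin{enumerate}
\item If $\Lambda<1$, there are constants $b_0,C,\gamma,r>0$, independent of $N$, such that w.h.p.\ the following holds for all $b\ge b_0$. System \eqref{eq:model} has an equilibrium $x^{\rm eq}$ with
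\[
\|x(t)-x^{\rm eq}\|\le Ce^{-\gamma t},\qquad t\ge0,
\]
and every solution $x'$ with $\|x'(0)-x^{\rm eq}\|\le r$ satisfies $\|x'(t)-x^{\rm eq}\|\le Ce^{-\gamma t}\|x'(0)-x^{\rm eq}\|$. If $b=b_N\to\infty$, the empirical law of $x^{\rm eq}$ converges in $W_2$ to $\mathcal N(m^*,q^*)$.
\item If $\Lambda>1$ and $b=b_N\to\infty$, there is $c>0$ with the following property: for every $T$, there are $t,s\ge T$ such that $\|x(t)-x(s)\|\ge c$ w.h.p.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:N} is proven in Section~\ref{sec:pfN}.

\subsection{Remarks on the main results}

Two possible instabilities of the fixed point are identified in \cite{KS}. One is $\Lambda>1$. The other concerns population averages, and in the balanced limit it reads $\Gamma'(q^*)>1$; see \cite[Eq.~(41)]{KS}. Lemma~\ref{lem:slope} below shows that $\Gamma'(q^*)\le\Lambda$, so the second instability never comes first.

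Our results concern one population, Gaussian couplings and initial conditions independent of $J$. For $\Lambda>1$ we prove that the dynamics does not settle. We do not prove that it becomes stationary or has a positive Lyapunov exponent.

\section{Examples}\label{sec:ex}

\subsection{Threshold functions}

\begin{proposition}
Suppose that $\phi$ vanishes on $(-\infty,0]$ and is concave on $[0,\infty)$. Then Assumption~\ref{ass:q0} holds for every $q_0$. If $\phi(x)=x_+$ and $\sigma=0$, then $\Lambda-1$ has the sign of $g-\sqrt2$, for every $\nu>0$.
\end{proposition}

\begin{proof}
For $\lambda>1$ we have $\phi(x)\le\phi(\lambda x)\le\lambda\phi(x)$. The first inequality gives $m(\lambda^2q)\le\lambda m(q)$. The second then gives $\R(\lambda\sqrt qZ)\le\lambda\R(\sqrt qZ)$, and the two sides have different means. Hence $\Gamma(q)/q$ is strictly decreasing.

For $\phi(x)=x_+$ and $\sigma=0$, put $u=m^*/\sqrt{q^*}$. The fixed-point equation is $g^2\E(u+Z)_+^2=1$, so $u$ has the sign of $\sqrt2-g$. Since $\E(u+Z)_+^2=\mathbb P(Z>-u)+u\E(u+Z)_+$, we get $\Lambda=1-g^2u\,\E(u+Z)_+$.
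\end{proof}

\subsection{A sigmoid}

Let $\phi$ be the standard Gaussian distribution function and $a=\phi^{-1}(\nu)$. Then $m(q)=a\sqrt{1+q}$, and $\E\R(\sqrt qZ)^2$ is the probability that two standard Gaussian variables with correlation $q/(1+q)$ both lie below $a$. Differentiation gives
\[
\Gamma'(q)=\frac{g^2}{2\pi(1+q)\sqrt{1+2q}}\exp\Big(-a^2\frac{1+q}{1+2q}\Big),\qquad \Lambda=(1+q^*)\Gamma'(q^*).
\]
If $a^2\le2$, which covers $0.08\le\nu\le0.92$, then $\Gamma'$ is decreasing. The fixed point is then unique, and both theorems apply for every $q_0$.

\section{Proofs for the large population behavior}\label{sec:pfMF}

\subsection{The balanced rate}

We prove Lemma~\ref{lem:R}. Choose $a_-<a_+$ with $\phi(a_-)<\nu<\phi(a_+)$. For $m>a_+$ and for $m<a_-$ respectively,
\[
\E\phi(m+\xi)\ge\phi(a_+)\Big(1-\frac{\|\xi\|^2}{(m-a_+)^2}\Big),\qquad
\E\phi(m+\xi)\le\phi(a_-)+\frac{L\|\xi\|^2}{a_--m}.
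\]
So there is $C>0$ such that
\begin{equation}\label{eq:sign}
\E\phi(m+\xi)>\nu\ \text{ if } m\ge C(1+\|\xi\|),\qquad
\E\phi(m+\xi)<\nu\ \text{ if } m\le-C(1+\|\xi\|^2).
\end{equation}
A solution exists by continuity. For $x=m+\xi$ and $x'=m'+\xi'$, monotonicity and the Lipschitz bound give
\begin{equation}\label{eq:coco}
\|\phi(x)-\phi(x')\|^2\le L\,\E\big[(\phi(x)-\phi(x'))(\xi-\xi')\big]+L(m-m')\big(\E\phi(x)-\E\phi(x')\big).
\end{equation}
The last term vanishes when both means equal $\nu$. This shows that $\R$ is well defined and $L$-Lipschitz. Finally, $\E\phi(m+\sqrt qZ)$ is smooth in $(m,q)$ for $q>0$, with positive derivative in $m$. The last assertion follows. \qed

\subsection{Gaussian conditioning}

We reveal $J$ through a fixed number $n$ of \emph{queries} $y_1,\dots,y_n\in\mathbb R^N$. Start from a $\sigma$-field $\mathcal F_0$, independent of $J$, for which $\zeta$ and $\theta$ are measurable. At step $k$, the vector $y_k$ is $\mathcal F_{k-1}$-measurable. Choose an $\mathcal F_{k-1}$-measurable unit vector $e_k$, orthogonal to $e_1,\dots,e_{k-1}$, such that $y_k\in\operatorname{span}(e_1,\dots,e_k)$. Set $G_k=Je_k/g$ and $\mathcal F_k=\mathcal F_{k-1}\vee\sigma(G_k)$.

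Let $P$ be the orthogonal projection on $\operatorname{span}(e_1,\dots,e_n)$, and let $V_n=\operatorname{span}(\zeta,\theta,G_1,\dots,G_n)$. We use the following standard facts \cite{Bol,BM}.
\begin{enumerate}
\item[(G1)] The $G_k$ are independent standard Gaussian vectors, independent of $\mathcal F_0$. Given $\mathcal F_n$, the matrix $J(I-P)$ has the law of $J'(I-P)$, where $J'$ is an independent copy of $J$.
\item[(G2)] Uniformly over $y,y'$ of bounded norm in the range of $P$, we have $\langle Jy,Jy'\rangle=g^2\langle y,y'\rangle+o(1)$, $\langle Jy,\zeta\rangle=o(1)$ and $\langle Jy,\theta\rangle=o(1)$.
\item[(G3)] Uniformly over $u^1,\dots,u^p\in V_n$ of bounded norm, the empirical law of $(u^1_i,\dots,u^p_i)_{i\le N}$ is at $W_2$-distance $o(1)$ from the centered Gaussian law with covariance $(\langle u^j,u^l\rangle)_{j,l}$.
\end{enumerate}
Fact (G1) follows by induction, because the restrictions of $J$ to orthogonal subspaces are independent. The other two follow from the law of large numbers for the coordinates of $(\zeta,\theta,G_1,\dots,G_n)$. Fact (G3) remains true if finitely many further independent standard Gaussian vectors are added to $V_n$.

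The event $\mathcal G=\{\|J\|\le3g,\ \|\zeta\|\le2,\ \|\theta\|\le2\}$ has probability $1-O(e^{-cN})$.

\subsection{Proof of the mean-field limit}

Let $\bar\xi$ solve $\dot{\bar\xi}=-\bar\xi+J\R(\bar\xi)+\sigma\theta$ in $\mathbb R^N$, with $\bar\xi(0)=\sqrt{q_0}\zeta$. Let $\xi^{(k)}$ and $X^{(k)}$ be the explicit Euler schemes of step $h\le1$ for this equation and for \eqref{eq:MF}. Both equations are Lipschitz, so on $\mathcal G$,
\begin{equation}\label{eq:euler}
\|\bar\xi(t)-\xi^{(\lfloor t/h\rfloor)}\|+\|X_t-X^{(\lfloor t/h\rfloor)}\|\le C_Th,\qquad t\le T .
\end{equation}
Here and below, $C_T$ does not depend on $N$, $h$ or $b$. Proposition~\ref{prop:MF} follows from \eqref{eq:euler} and the next lemma, on letting $h\to0$.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item For fixed $h$ and $k$, the empirical law of $(\xi^{(0)},\dots,\xi^{(k)})$ converges in $W_2$ to the law of $(X^{(0)},\dots,X^{(k)})$.
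\item For $0<\tau<T$ and $\varepsilon>0$ there is $b_0$ such that w.h.p., for all $b\ge b_0$,
\[
\sup_{t\le T}\|x(t)\|\le C_T,\qquad \sup_{\tau\le t\le T}\|x(t)-m(q_t)\one-\bar\xi(t)\|\le\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Use the queries $\R(\xi^{(0)}),\R(\xi^{(1)}),\dots$, and suppose that the claim holds up to $k$. Applying Lemma~\ref{lem:R} to a coupling, we get $\langle\R(\xi^{(j)}),\R(\xi^{(l)})\rangle\to\E[\R(X^{(j)})\R(X^{(l)})]$ for $j,l\le k$. The vectors $\xi^{(0)},\dots,\xi^{(k+1)}$ are deterministic linear combinations of $\zeta$, $\theta$ and the $J\R(\xi^{(j)})$, $j\le k$. By (G2), their Gram matrix converges to that of $X^{(0)},\dots,X^{(k+1)}$. We conclude by (G3).

2. We work on $\mathcal G$. Write $x=\mu\one+\xi$, where $\mu(0)=m_0$, $\xi(0)=\sqrt{q_0}\zeta$ and
\[
\dot\xi=-\xi+J\phi(x)+\sigma\theta,\qquad \dot\mu=-\mu-be,\qquad e:=\langle\phi(x)\rangle-\nu .
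\]
By \eqref{eq:sign}, $\mu(t)\le C(1+\sup_{s\le t}\|\xi(s)\|)$. The same bound then holds for $\|\phi(x(t))\|$, and Gronwall's lemma gives $\|\xi\|\le C_T$ on $[0,T]$. Using \eqref{eq:sign} again, $|\mu|\le C_T$.

Let $\Phi$ be a primitive of $\phi$. Then
\[
\frac{\rmd}{\rmd t}\big(\langle\Phi(x)\rangle-\nu\mu\big)=-be^2-\mu e+\langle\phi(x),\dot\xi\rangle\le-be^2+C_T ,
\]
so $\int_0^Te^2\le C_T/b$. By \eqref{eq:sign} and \eqref{eq:coco}, $\|\phi(x)-\R(\xi)\|^2\le C_T|e|$. Gronwall's lemma now gives $\sup_{t\le T}\|\xi-\bar\xi\|\le C_Tb^{-1/4}$.

It remains to locate $\mu$. There is $c>0$ such that $\E\phi(m(q_t)+\varepsilon/2+X_t)\ge\nu+2c$ for all $t\le T$. By item 1, \eqref{eq:euler} and the previous bound, w.h.p.\ and for all large $b$,
\[
\langle\phi(m(q_t)+\varepsilon/2+\xi(t))\rangle\ge\nu+c,\qquad t\le T.
\]
Thus $\frac{\rmd}{\rmd t}(\mu-m(q_t))\le C_T-bc$ whenever $\mu-m(q_t)\ge\varepsilon/2$. For large $b$, this forces $\mu-m(q_t)\le\varepsilon/2$ on $[\tau,T]$. The lower bound is obtained in the same way.
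\end{proof}

\section{Proofs for the mean-field dynamics}\label{sec:pflong}

\subsection{The comparison principle}

For $q_1,q_2>0$ and $0\le c\le\sqrt{q_1q_2}$, let $(\xi_1,\xi_2)$ be centered Gaussian with variances $q_1,q_2$ and covariance $c$. Define
\[
F(c;q_1,q_2)=\sigma^2+g^2\,\E[\R(\xi_1)\R(\xi_2)] .
\]
This function is continuous by Lemma~\ref{lem:R}, and $F(q;q,q)=\Gamma(q)$.

\begin{lemma}\label{lem:mono}
$F(c;q_1,q_2)$ is nonincreasing in $q_1$ and in $q_2$.
\end{lemma}

\begin{proof}
By symmetry and continuity, it suffices to show that $\partial_{q_1}F\le0$ when $s:=q_1-c^2/q_2>0$. Write $\xi_1=(c/q_2)\xi_2+\sqrt s\,Z'$, with $Z'$ standard Gaussian and independent of $\xi_2$. Put
\[
\phi_s(y)=\E\phi(y+\sqrt sZ'),\qquad B=m(q_1)+(c/q_2)\xi_2 .
\]
Then $\E\phi_s(B)=\nu$ and $F=\sigma^2+g^2\E[\phi_s(B)\R(\xi_2)]$.

The function $\phi_s'$ is smooth and positive. It is log-concave, since a convolution of log-concave functions is log-concave \cite{Pre}. As $c\ge0$, the variable
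\[
H=m'(q_1)+\frac{\phi_s''(B)}{2\phi_s'(B)}
\]
is therefore a nonincreasing function of $\xi_2$. Since $\partial_s\phi_s=\frac12\phi_s''$, differentiation in $q_1$ gives
\[
\E[\phi_s'(B)H]=0,\qquad \partial_{q_1}F=g^2\,\E[\phi_s'(B)H\,\R(\xi_2)] .
\]
Under the probability with density proportional to $\phi_s'(B)$, the variable $H$ is centered. Moreover $\R(\xi_2)$ is a nondecreasing function of $\xi_2$. Chebyshev's association inequality gives $\partial_{q_1}F\le0$.
\end{proof}

\begin{lemma}\label{lem:slope}
For every $Q>0$, the function $c\mapsto F(c;Q,Q)$ is nondecreasing on $[0,Q]$. Moreover $\omega>0$, and
\begin{equation}\label{eq:convex}
F(c;q^*,q^*)\ge c+(1-\Lambda)(q^*-c)+\omega\,(1-c/q^*)^2,\qquad 0\le c\le q^*.
\end{equation}
Finally, with $\bar Z=\E[\phi'(Y)Z]/\E\phi'(Y)$,
\begin{equation}\label{eq:Gprime}
\Gamma'(q^*)=\frac{g^2}{\sqrt{q^*}}\,\E\big[\phi(Y)\phi'(Y)(Z-\bar Z)\big]\in[0,\Lambda].
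\end{equation}
\end{lemma}

\begin{proof}
Let $(a_k)$ be the coefficients of $\R(\sqrt QZ)$ in the orthonormal Hermite basis. Mehler's formula gives $F(\rho Q;Q,Q)=\sigma^2+g^2\sum_ka_k^2\rho^k$, which is nondecreasing in $\rho\in[0,1]$. For $Q=q^*$,
\[
\sigma^2+g^2\sum_k a_k^2=q^*,\qquad g^2\sum_k ka_k^2=\Lambda q^*,\qquad g^2\sum_{k\ge2}a_k^2=\omega .
\]
The last sum is positive because $\phi$ is not affine. The quantity $\rho^k-1+k(1-\rho)$ vanishes for $k=0,1$ and is at least $(1-\rho)^2$ for $k\ge2$. This gives \eqref{eq:convex}.

The constraint defining $m$ gives $m'(q^*)=-\bar Z/(2\sqrt{q^*})$, whence the formula for $\Gamma'(q^*)$. It is nonnegative by Chebyshev's association inequality with weight $\phi'(Y)$. For $q<q^*$, Lemma~\ref{lem:mono} and \eqref{eq:convex} give
\[
\Gamma(q)\ge F(q;q^*,q^*)\ge q^*-\Lambda(q^*-q).
\]
Hence $\Gamma'(q^*)\le\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:MF}}

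\paragraph{Upper bound on the variance.}
The forcing in \eqref{eq:MF} has norm $\sqrt{\Gamma(q_t)}$. Hence $s_t=\sqrt{q_t}$ satisfies
\[
\dot s_t\le-s_t+\sqrt{\Gamma(s_t^2)} .
\]
The right-hand side is Lipschitz in $s_t$ by Lemma~\ref{lem:R}. We have $\Gamma(q)>q$ on $[0,q^*)$ and, by Assumption~\ref{ass:q0}, $\Gamma(q)<q$ on $(q^*,q_0]$. The solution of the corresponding scalar equation started at $\sqrt{q_0}$ therefore tends to $\sqrt{q^*}$. By comparison,
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}q_t\le q^* .
\end{equation}

\paragraph{Lower bound on the covariance.}
Let $K(t,s)=\E[X_tX_s]$. It is nonnegative because $\phi\ge0$, and it solves
\begin{equation}\label{eq:K}
K(t,s)=q_0e^{-t-s}+\int_0^t\!\!\int_0^se^{-(t-u)-(s-v)}F\big(K(u,v);q_u,q_v\big)\,\rmd v\,\rmd u .
\end{equation}
Set $\underline c=\liminf_{t,s\to\infty}K(t,s)$, which lies in $[0,q^*]$ by \eqref{eq:limsup}. Fix $Q>q^*$. For all large $u,v$ we have $q_u,q_v\le Q$, and Lemma~\ref{lem:mono} gives
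\[
F(K(u,v);q_u,q_v)\ge F(K(u,v);Q,Q).
\]
The exponential kernel in \eqref{eq:K} asymptotically puts mass $1$ on such pairs $(u,v)$, and the integrand is nonnegative elsewhere. Since $F(\cdot\,;Q,Q)$ is continuous and nondecreasing, taking lower limits gives $\underline c\ge F(\underline c;Q,Q)$.

Let $Q\downarrow q^*$ and apply \eqref{eq:convex}. We obtain
\[
q^*-\underline c\le\frac{(q^*)^2}{\omega}(\Lambda-1)_+ .
\]
Since $\limsup_{t,s\to\infty}\E(X_t-X_s)^2\le2(q^*-\underline c)$, this proves \eqref{eq:amp}. In particular $X_t$ converges when $\Lambda\le1$.

\paragraph{Identification of the limit.}
Suppose that $X_t\to X_\infty$ in $L^2$, for any value of $\Lambda$. By \eqref{eq:MF}, $\dot X_t$ also converges, necessarily to $0$. Thus
\begin{equation}\label{eq:fix}
X_\infty=gU\R(X_\infty)+\sigma\Theta .
\end{equation}
The variance of $X_\infty$ is a fixed point of $\Gamma$, so it equals $q^*$ by \eqref{eq:limsup}.

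\paragraph{Convergence is impossible for $\Lambda>1$.}
Keep the assumption $X_t\to X_\infty$. Put $d=\phi'(m^*+X_\infty)$, and define
\[
E_0=Z,\qquad E_{n+1}=U(dE_n)/\|d\| .
\]
We claim that each $E_n\in\mathcal H$ is orthogonal to $X_\infty$, and hence independent of it. For $n=0$ this follows from \eqref{eq:fix}. If it holds for $n$, then \eqref{eq:fix} gives $\E[E_{n+1}X_\infty]=g\,\E[d\,\R(X_\infty)E_n]/\|d\|=0$, which proves the claim.

It follows that $\E[E_{n+1}E_{k+1}]=\E[E_nE_k]$. Since $E_0$ is orthogonal to the range of $U$, the sequence $(E_n)$ is orthonormal.

Let $\alpha_n(t)=\E[X_tE_n]$. Then $\alpha_0(t)=\sqrt{q_0}e^{-t}$ and $\alpha_n(0)=0$ for $n\ge1$. Gaussian integration by parts in the variable $E_n$, which is independent of $d$, gives
\[
\dot\alpha_{n+1}+\alpha_{n+1}=\frac g{\|d\|}\E[\R(X_t)\,d\,E_n]=a(t)\,\alpha_n,\qquad
a(t):=\frac g{\|d\|}\E[\phi'(m(q_t)+X_t)\,d] .
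\]
Hence $\alpha_n(t)=\sqrt{q_0}\,e^{-t}I_t^n/n!$, where $I_t=\int_0^ta$. By Bessel's inequality and $\binom{2n}n\ge4^n/(2n+1)$,
\[
q_t\ge q_0e^{-2t}\sum_{n\ge0}\frac{I_t^{2n}}{n!^2}\ge q_0e^{-2t}\,\frac{\sinh(2I_t)}{2I_t}.
\]
As $\phi'$ is bounded and almost everywhere continuous, $a(t)\to g\|d\|=\sqrt\Lambda$. If $\Lambda>1$ we get $q_t\to\infty$, which contradicts \eqref{eq:limsup}. \qed

\section{Proofs for the finite network}\label{sec:pfN}

If $\Lambda>1$, then $\limsup_{t,s\to\infty}\E(X_t-X_s)^2>0$ by Theorem~\ref{th:MF}. Item 2 of Theorem~\ref{th:N} then follows from Proposition~\ref{prop:MF}.

From now on $\Lambda<1$. We fix $\kappa\in(\sqrt\Lambda,1)$ and work on $\mathcal G$. The mean-field limit brings the trajectory close to an approximate equilibrium, and we show that the flow contracts in a ball of fixed radius around that point.

\subsection{Approximate equilibria}

A \emph{reference point of precision $\varepsilon$} is a vector $\hat x=m^*\one+\sqrt{q^*}z$ with the following properties. For some sequence of $n$ queries depending only on $(\zeta,\theta,J)$, with $n$ independent of $N$, the vector $z$ is an $\mathcal F_n$-measurable unit vector of $V_n$, and w.h.p.
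\begin{equation}\label{eq:res}
\|\sqrt{q^*}z-J\phi(\hat x)-\sigma\theta\|\le\varepsilon .
\end{equation}
By (G3), the empirical law of $\hat x$ converges to the law of $Y$. In this section, constants denoted by $C$ do not depend on $\varepsilon$, $n$, $N$ or $b$.

\begin{lemma}\label{lem:enter}
For every $\varepsilon>0$ there are $T$, $b_0$ and a reference point of precision $\varepsilon$ such that w.h.p., for all $b\ge b_0$, we have $\|x(t)-\hat x\|\le\varepsilon$ on $[T,T+1]$.
\end{lemma}

\begin{proof}
Let $\varepsilon'>0$ be small. By Theorem~\ref{th:MF}, there is $T\ge1$ with $\|X_t-X_\infty\|+|m(q_t)-m^*|\le\varepsilon'$ for $t\ge T$. Take $h=T/n$ so small that the error \eqref{eq:euler} is at most $\varepsilon'$ on $[0,T+1]$. Put $z=\xi^{(n)}/\|\xi^{(n)}\|$.

By Lemma~\ref{lem:finite}, w.h.p.\ $\|\sqrt{q^*}z-\xi^{(n)}\|\le C\varepsilon'$, and $\|x(t)-\hat x\|\le C\varepsilon'$ on $[T,T+1]$ for all large $b$. The same lemma and \eqref{eq:fix} give
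\[
\|\xi^{(n)}-J\R(\xi^{(n)})-\sigma\theta\|=h^{-1}\|\xi^{(n+1)}-\xi^{(n)}\|\longrightarrow\|X^{(n)}-gU\R(X^{(n)})-\sigma\Theta\|\le C\varepsilon' .
\]
Finally, $\|\R(\sqrt{q^*}z)-\phi(\hat x)\|\to0$ by \eqref{eq:sign} and \eqref{eq:coco}, since $\langle\phi(\hat x)\rangle\to\nu$. It remains to choose $\varepsilon'$ small enough.
\end{proof}

Given a reference point, set $d=\phi'(\hat x)$ and $D=\operatorname{diag}(d)$. We have $\langle d\rangle\to\E\phi'(Y)>0$. Define
\[
\ell(v)=\langle d,v\rangle/\langle d\rangle,\qquad Av=Dv-\ell(v)\,d .
\]
Then $A\one=0$ and $0\le A\le D$ as quadratic forms, so $\|A\|\le L$. The linearization of the balanced dynamics at $\hat x$ is $JA-I$.

\subsection{Powers of the linearization}

We use the following theorem of Bai and Yin \cite{BY}. If $M_N$ is an $N\times N$ matrix with independent $\mathcal N(0,1/N)$ entries, then for every fixed $l$ and $\eta>0$, w.h.p.\ $\|M_N^l\|\le l+1+\eta$.

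\begin{lemma}\label{lem:BY}
Let $\tilde J$ have the law of $J$ and be independent of $D$. For every fixed $l\ge1$, w.h.p.\ $\|(\tilde JD)^l\|\le4gL\,l\,\kappa^{l-1}$.
\end{lemma}

\begin{proof}
Since $g^2\|d\|^2\to\Lambda$, we may condition on $D$ and assume that $g\|d\|\le\kappa$. Let $S$ be a set of $\lceil\alpha N\rceil$ indices, where $\alpha=\min(1,\kappa^2/(gL)^2)$, and let $1_S$ be the coordinate projection. For every $j\ge1$ we have $\sum_id_i^{2j}\le L^{2j}|S|$.

Put $M=(\tilde JD)^l$ and $M_S=(L\tilde J1_S)^l$. By Wick's formula, $\mathbf E\operatorname{Tr}(MM^{\sf T})^p$ is a sum over pairings. Each term is a positive constant times a product of sums $\sum_id_i^{2j}$, $j\ge0$. The exponents are even because each entry of $\tilde J$ carries the factor $d_i$ of its column, and paired entries have the same column. Consequently
\begin{equation}\label{eq:wick}
\mathbf E\|M\|^{2p}\le\mathbf E\operatorname{Tr}(MM^{\sf T})^p\le\mathbf E\operatorname{Tr}(M_SM_S^{\sf T})^p\le N\,\mathbf E\|M_S\|^{2p}.
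\end{equation}

We have $\|M_S\|\le L^l\|\tilde J\|\,\|(1_S\tilde J1_S)^{l-1}\|$. By the Bai--Yin theorem, this is at most $\beta+o(1)$, where $\beta=2gL\,l\,\kappa^{l-1}$. On $\{\|\tilde J\|\le3g\}$, the norm $\|M_S\|$ is a Lipschitz function of the entries of $\tilde J$, with a constant independent of $N$. Gaussian concentration gives $\mathbf P(\|M_S\|>5\beta/4)=O(e^{-cN})$.

Take $p=\lceil\log^2N\rceil$. Since $\mathbf E\|\tilde J\|^{4lp}\le(Cg)^{4lp}$, we get $\mathbf E\|M_S\|^{2p}\le(3\beta/2)^{2p}$ for large $N$. By \eqref{eq:wick} and Markov's inequality, $\mathbf P(\|M\|>2\beta)\le N(3/4)^{2p}\to0$.
\end{proof}

The next step accounts for the dependence between $A$ and $J$.

\begin{lemma}\label{lem:power}
There are $\varepsilon_0,C>0$ and $\gamma\in(0,1/2)$ such that, for any reference point of precision $\varepsilon_0$, w.h.p.
\[
\|(JA)^k\|\le C(1-2\gamma)^k\qquad\text{for all }k\ge0 .
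\]
\end{lemma}

\begin{proof}
We first show that, for each fixed $k$, w.h.p.
\begin{equation}\label{eq:fixedk}
\|(JA)^k\|\le C(k+1)^2\kappa^k ,
\end{equation}
with $C$ independent of $k$.

\emph{A finite-rank decomposition.} Append $\phi(\hat x)$ and $d$ to the queries, and still write $n$ for their number. Let $J'$ be an independent copy of $J$, and set $\tilde J=J(I-P)+J'P$. By (G1), $\tilde J$ has the law of $J$ and is independent of $D$. The matrix
\[
B:=JA-\tilde JD=(J-J')PD-(Jd)\,\ell(\cdot)
\]
has norm at most $6gL$ w.h.p. Its range lies in the span $V'$ of the $G_j$ and the $G_j':=J'e_j/g$, $j\le n$. The $G_j'$ are further independent standard Gaussian vectors. We have
\begin{equation}\label{eq:tele}
(JA)^k=(\tilde JD)^k+\sum_{j=0}^{k-1}(JA)^jB(\tilde JD)^{k-1-j}.
\end{equation}
By Lemma~\ref{lem:BY}, it suffices to prove that $\|(JA)^jv\|\le C\kappa^j+o(1)$ for $j\le k$, uniformly over unit vectors $v\in V'$.

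\emph{Iterating on $V'$.} Include $J'$ in $\mathcal F_0$. For each of the $2n$ generators $v$ of $V'$, append the queries $Av,A(JA)v,\dots,A(JA)^{k-1}v$. By linearity, (G2) and (G3) now apply to $v_j=(JA)^jv$ for all unit vectors $v\in V'$.

Write $v_j=a_jz+y_j$ with $y_j\perp z$. By (G3), the empirical law of $(z,y_j)$ is asymptotically that of $(Z,\|y_j\|Z')$, where $Z'$ is an independent standard Gaussian variable. Convergence in $W_2$ allows almost everywhere continuous test functions of quadratic growth. Using also \eqref{eq:Gprime}, we obtain, uniformly in $v$,
\[
g\|Ay_j\|=\sqrt\Lambda\,\|y_j\|+o(1),\qquad
\langle Ay_j,\phi(\hat x)\rangle=o(1),\qquad
g^2\langle Az,\phi(\hat x)\rangle=\sqrt{q^*}\,\Gamma'(q^*)+o(1).
\]
By (G2), $\|v_{j+1}\|=g\|Av_j\|+o(1)$. By \eqref{eq:res} and (G2),
\[
\sqrt{q^*}\,a_{j+1}=\langle JAv_j,\sqrt{q^*}z\rangle=g^2\langle Av_j,\phi(\hat x)\rangle+O(\varepsilon_0\|v_j\|)+o(1).
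\]
Since $0\le\Gamma'(q^*)\le\Lambda$, these relations give
\[
\|y_{j+1}\|\le\sqrt\Lambda\,\|y_j\|+gL|a_j|+o(1),\qquad
|a_{j+1}|\le\Lambda|a_j|+C\varepsilon_0\|v_j\|+o(1).
\]
Choose $\lambda\ge1$ with $gL+\lambda\Lambda\le\lambda\sqrt\Lambda$. Then choose $\varepsilon_0$ with $\sqrt\Lambda+C\lambda\varepsilon_0\le\kappa$. The quantity $r_j=\|y_j\|+\lambda|a_j|$ dominates $\|v_j\|$ and satisfies $r_{j+1}\le\kappa r_j+o(1)$. This proves the required bound, and hence \eqref{eq:fixedk}.

\emph{All powers.} Choose $\gamma>0$ with $\kappa<1-2\gamma$. Fix $k_0$ such that the right-hand side of \eqref{eq:fixedk} at $k=k_0$ is at most $(1-2\gamma)^{k_0}$. The lemma follows from submultiplicativity and $\|JA\|\le3gL$.
\end{proof}

\subsection{Perturbations on few neurons}

In a ball around $\hat x$, the gain $\phi'(x_i)$ may change by an amount of order one on a small fraction of the neurons. This is not a small perturbation in operator norm, so it needs a separate estimate. Let $S(t)=e^{t(JA-I)}$. By Lemma~\ref{lem:power}, $\|S(t)\|\le Ce^{-2\gamma t}$.

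\begin{lemma}\label{lem:sparse}
There is $\delta_0>0$ such that, for any reference point of precision $\varepsilon_0$, w.h.p.
\[
\int_0^\infty e^{\gamma t}\max_{|E|,|E'|\le\delta_0N}\|1_ES(t)J1_{E'}\|\,\rmd t\le\frac1{2L}.
\]
\end{lemma}

\begin{proof}
Expanding the exponential, we bound the integral by
\[
\sum_{k\ge0}(1-\gamma)^{-k-1}\max_{E,E'}\|1_E(JA)^kJ1_{E'}\| .
\]
By Lemma~\ref{lem:power}, this series is dominated by a fixed convergent geometric series. It is therefore enough to show the following: for each $k$ and $\eta>0$, the $k$-th maximum is at most $\eta$ w.h.p., for some $\delta_0$ depending only on $k,\eta,g,L$.

Fix deterministic unit vectors $u,u'$. Append the $k+1$ queries $u,AJu,\dots,(AJ)^ku$ to the $n$ queries that define $\hat x$. The last one, $y=(AJ)^ku$, has norm at most $(3gL)^k$ on $\mathcal G$. Since $(JA)^kJu=Jy=g\sum_j\langle y,e_j\rangle G_j$,
\[
|\langle u',(JA)^kJu\rangle|\le g(3gL)^k\Big(\sum_{j\le n+k+1}\langle u',G_j\rangle^2\Big)^{1/2}.
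\]
By (G1), $N$ times the last sum is a $\chi^2$ variable with $n+k+1$ degrees of freedom. So the probability that $\mathcal G$ holds and the left-hand side exceeds $\eta/2$ is at most $2^{n+k+1}e^{-cN}$, where $c=c(k,\eta,g,L)>0$.

For each set $E$ of size $\lfloor\delta_0N\rfloor$, take a $1/4$-net of the unit vectors supported on $E$, with at most $9^{|E|}$ points. The norm $\|1_E(JA)^kJ1_{E'}\|$ is at most twice the maximum of the bilinear form over the two nets. There are at most $\exp(2N\delta_0\log(9e/\delta_0))$ pairs of points in total. A union bound concludes the proof when $\delta_0$ is small.
\end{proof}

\subsection{Local contraction}

\begin{proposition}\label{prop:contr}
There are $\rho,b_1>0$ and $C_1\ge1$ such that, for any reference point of precision $\varepsilon_0$, w.h.p.\ the following holds for all $b\ge b_1$ and $\tau>0$. If two solutions $x,x'$ of \eqref{eq:model} stay within distance $\rho$ of $\hat x$ on $[0,\tau]$, then
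\[
\|x(t)-x'(t)\|\le C_1e^{-\gamma t}\|x(0)-x'(0)\|,\qquad t\le\tau .
\]
\end{proposition}

\begin{proof}
Put $v=x-x'$. Then $\phi(x)-\phi(x')=D_tv$, where $D_t$ is diagonal with entries $\int_0^1\phi'(x_i'+sv_i)\,\rmd s\in[0,L]$. Fix $\delta\le\min(\delta_0,1)$, to be chosen later; the constants $C$ below do not depend on it. Set
\[
\Delta_t=D_t-D,\qquad E_t=\{i:|(\Delta_t)_{ii}|>\delta\}.
\]

\emph{The exceptional set is small.} Choose a finite union $\mathcal K$ of compact intervals that avoids the discontinuities of $\phi'$ and satisfies $\mathbb P(Y\notin\mathcal K)<\delta/2$. Choose $a>0$ such that $|\phi'(y')-\phi'(y)|\le\delta$ whenever $y\in\mathcal K$ and $|y'-y|\le a$. W.h.p.\ at most $\delta N/2$ coordinates of $\hat x$ lie outside $\mathcal K$. At most $2N\rho^2/a^2$ indices satisfy $|x_i-\hat x_i|>a$ or $|x'_i-\hat x_i|>a$. Taking $\rho=a\sqrt\delta/2$, we obtain $|E_t|\le\delta N$ and $\|\Delta_t\one\|\le C\sqrt\delta$.

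\emph{The fast variable.} We have $\dot v=-v+JD_tv-b\langle D_tv\rangle\one$. Write $[f]=\sup_{t\le\tau}e^{\gamma t}\|f(t)\|$. The scalar $\beta=\ell(v)$ solves
\[
\dot\beta=-(1+b\langle d\rangle)\beta+\ell(JD_tv)-b\langle\Delta_t\one,v\rangle .
\]
Therefore
\begin{equation}\label{eq:beta}
[\beta]\le C\|v(0)\|+C(b^{-1}+\sqrt\delta)[v].
\end{equation}

\emph{The slow variables.} Let $w$ solve $\dot w=-w+JD_tv$ with $w(0)=v(0)$. Then $v=w+\chi\one$, where $\chi=\beta-\ell(w)$. Since $A\one=0$, we have $Dv=Aw+\beta d$. With $u=1_{E_t}v$, this gives
\[
\dot w=(JA-I)w+J\big(\beta d+\Delta_t(v-u)\big)+J\Delta_tu .
\]
By Duhamel's formula, $w=w_1+w_2$, where $w_2(t)=\int_0^tS(t-s)J\Delta_su(s)\,\rmd s$. Put $H=\|v(0)\|+[\beta]+\delta[v]$. The decay of $S$, the bound $\|\Delta_t\|\le L$ and Lemma~\ref{lem:sparse} give
\[
[w_1]\le CH,\qquad [w_2]\le C[u],\qquad [1_{E_t}w_2]\le\tfrac12[u].
\]
In particular $[w]+[\chi]\le C(H+[u])$. Since $\|1_{E_t}\one\|\le\sqrt\delta$,
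\[
[u]\le[w_1]+\tfrac12[u]+\sqrt\delta\,[\chi]\le CH+\big(\tfrac12+C\sqrt\delta\big)[u].
\]
For small $\delta$ we get $[u]\le CH$, and hence $[v]\le CH$. Together with \eqref{eq:beta}, this gives
\[
[v]\le C\|v(0)\|+C(b^{-1}+\sqrt\delta)[v].
\]
Choosing $\delta$ small and $b_1$ large proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{th:N}, item 1}

The constants $\rho$, $C_1$ and $\gamma$ are now fixed. Put $C_2=1+2C_1/(1-e^{-\gamma})$. Apply Lemma~\ref{lem:enter} with $\varepsilon=\min(\varepsilon_0,\rho/(4C_2))$, and increase $b_0$ so that $b_0\ge b_1$.

Suppose that $x$ stays within distance $\rho$ of $\hat x$ on $[T,T+1+\tau]$. For $s\in[0,1]$, Proposition~\ref{prop:contr} applied to $x(T+\cdot)$ and $x(T+s+\cdot)$ gives
\begin{equation}\label{eq:incr}
\|x(T+t+s)-x(T+t)\|\le2C_1\varepsilon\,e^{-\gamma t},\qquad t\le\tau .
\end{equation}
Summing increments of length $1$, we find $\|x-\hat x\|\le C_2\varepsilon\le\rho/4$ on $[T,T+1+\tau]$. By continuity the trajectory never leaves the ball, so \eqref{eq:incr} holds for all $t\ge0$.

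Thus $x(t)$ converges at rate $\gamma$ to a point $x^{\rm eq}$. This point is an equilibrium and satisfies $\|x^{\rm eq}-\hat x\|\le\rho/4$. The initial interval $[0,T]$ is covered by the bound $\|x\|\le C_T$ of Lemma~\ref{lem:finite}.

Local stability, with $r=\rho/(2C_1)$, follows from Proposition~\ref{prop:contr} applied to $x'$ and the constant solution $x^{\rm eq}$, by the same continuity argument.

Finally, let $b_N\to\infty$. The empirical laws of $x^{\rm eq}$ and $x(t)$ are w.h.p.\ at $W_2$-distance at most $Ce^{-\gamma t}$. By Proposition~\ref{prop:MF}, the latter converges to $\mathcal N(m(q_t),q_t)$. By Theorem~\ref{th:MF}, this law tends to $\mathcal N(m^*,q^*)$ as $t\to\infty$. \qed

\end{document}
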